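\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sM}{\mathsf M}
\newcommand{\sR}{\mathsf R}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{On the steady Navier--Stokes flow past a body in a weakly straining stream}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

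\begin{abstract}
A rigid body is held in a three-dimensional viscous stream whose velocity at infinity is $U+\eps Ax$, with $A$ symmetric, trace free and invertible. For $\eps>0$ the energy method yields no \textit{a priori} bound. We show that a steady flow nevertheless exists at every Reynolds number $|U|$, provided that $\eps$ is small. The proof rests on a pointwise majorant for the vorticity that is stable under the nonlinearity, uniformly as $\eps\to0$. We also justify the Saffman-type inertial correction to the force on the body, and we show that its coefficient is infinite for a planar strain.
\end{abstract}

\section{Introduction}

We study the steady Navier--Stokes problem
\begin{equation}\label{NS}
\left\{\begin{aligned}
-\Delta u+u\cdot\nabla u+\nabla p&=0&&\text{in }\Omega,\\
\Div u&=0&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,\\
u(x)-(U+\eps Ax)&\to0&&\text{as }|x|\to\infty
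\end{aligned}\right.
\end{equation}
in an exterior domain $\Omega\subset\R^3$. The data are a vector $U\in\R^3$, a number $\eps>0$ and a symmetric trace-free matrix $A$. The unknowns are the velocity $u$ and the pressure $p$. System \eqref{NS} describes a fluid that adheres to the body $K=\R^3\setminus\Omega$ and, far from it, moves with the velocity $b(x)=U+\eps Ax$. Up to terms of second order, every irrotational ambient flow has this form near a small body. The viscosity and the size of the body are normalized to one, so that $|U|$ is the Reynolds number of the stream and $\eps$ that of the strain. With a modified pressure $q$, the disturbance $v=u-b$ satisfies
\begin{equation}\label{NSv}
Lv+\nabla q=v\times\curl v,\qquad \Div v=0,\qquad L=-\Delta+b\cdot\nabla+\eps A .
\end{equation}

For $\eps=0$ the problem is classical. Leray \cite{Leray} constructed solutions with finite Dirichlet integral for every $U$. Their behavior at infinity was determined by Finn \cite{Finn} and Babenko \cite{Babenko}, and that of their vorticity by Clark \cite{Clark}; see \cite{Galdi}. The energy estimate behind this theory survives if $A$ is skew-symmetric. For symmetric $A$ it contains the term $\eps\int v\cdot Av$, which has no sign and is not controlled by the Dirichlet integral, however small $\eps$ is. Already for the linearized problem, a smooth force with compact support can produce a flow with infinite Dirichlet integral; see Remark \ref{rem:dirichlet}.

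Problem \eqref{NS} is a standard model for particles in nonuniform flows. For a sphere it was solved numerically at moderate Reynolds numbers by Magnaudet, Rivero and Fabre \cite{MRF} and by Bagchi and Balachandar \cite{BB}. At small Reynolds numbers, the matched expansions of Saffman \cite{Saffman} were adapted to a planar strain by Drew \cite{Drew}, and to arbitrary bodies and linear flows by Candelier, Mehlig and Magnaudet \cite{CMM}. These expansions are formal, and \cite{CMM} singles out straining flows as the canonical case in which the results are least certain. The rigorous theory for linearly growing velocities concerns the initial-value problem, see Hieber and Sawada \cite{HS} and Campiti, Galdi and Hieber \cite{CGH}, or vortices in the whole space, see Gallay and Wayne \cite{GW}. To our knowledge, the existence of a solution to \eqref{NS} with $\eps A\neq0$ was open even for small data.

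We prove that, for invertible $A$, problem \eqref{NS} has a solution for every body and every $U$ as soon as $\eps$ is small. As $\eps\to0$, these solutions accumulate at solutions in Leray's class. For $|U|=O(\eps)$ we justify the steady force formula of \cite{CMM}, with an error estimate. We also show that the coefficient in this formula diverges for a planar strain, which is the case where $A$ is not invertible.

In the whole space, the unbounded drift in $L$ disappears in coordinates that follow the flow of $b$. This device is used in \cite{HS,GW,CMM}, and for steady and time-periodic flow around a rotating body by Galdi and Kyed \cite{GK} and Eiter \cite{Eiter}. It leads to a Gaussian kernel, from which we build a function $H$ that serves as a pointwise bound for the vorticity. Such bounds were used for uniform streams by Eiter and Galdi \cite{EG}. To estimate the nonlinearity we factor a product of two Gaussians, as in the theory of gradient perturbations of the heat equation \cite{Zhang}. The body is represented by a force supported in $K$, in the manner of Mazur and Bedeaux \cite{MB}. The main new point is that the nonlinearity is uniformly small outside a large ball, even though the data are large. Leray's estimate is therefore needed only in the limit $\eps=0$, and a degree argument concludes the proof.

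Section \ref{sec:not} fixes the notation and Section \ref{sec:main} contains the results. The linear problem is treated in the whole space in Section \ref{sec:R3} and in the exterior domain in Section \ref{sec:ext}. Existence for \eqref{NS} is shown in Section \ref{sec:nl}, and the force is computed in Section \ref{sec:force}.

\section{Notation}\label{sec:not}

The exterior domain $\Omega$ is connected and of class $C^2$, and $K\subset\overline{B_1}$, where $B_\rho$ is the ball of radius $\rho$ about $0$. We put $\Omega_\rho=\Omega\cap B_\rho$. By a solution to \eqref{NS} we mean one with $u\in W^{2,4}(\Omega_\rho)$ for all $\rho$, and we extend $u$ by zero to $K$.

Except in Proposition \ref{prop:planar}, the matrix $A$ is invertible. After a rotation and a rescaling of $\eps$ we have
\[
A=\diag(a_1,a_2,a_3),\qquad a_1\ge a_2\ge a_3,\qquad \max_j|a_j|=1 .
\]
Set $\mu=|a_2|\in(0,\frac12]$ and $\theta=\mu/16$. Considering the two signs of $a_2$ separately, one finds
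\begin{equation}\label{eig}
a_1^++a_2^+=1,\qquad \max_{i\neq j}\,(-a_j-a_i^+)=-a_3-a_2^+=1-\mu .
\end{equation}

We fix $\lambda_1\ge1$ and always assume $\lambda:=|U|\le\lambda_1$ and $0\le\eps\le1$. The constants $c,C>0$ depend only on $\Omega$, $A$ and $\lambda_1$, unless a subscript indicates otherwise. We write $t_*=\min\{t,1/\eps\}$, with $1/0=\infty$. Since $r+t\le(r+t_*)(1+\eps t)$, we have
\begin{equation}\label{star}
(r+t_*)^{-\alpha}e^{-\delta\eps t}\le C_{\alpha,\delta}\,(r+t)^{-\alpha}\qquad(r\ge0,\ \alpha,\delta>0).
\end{equation}

The flow of $b$ is $\xi(t,y)=e^{\eps tA}y+\xi(t)$, where $\xi(t)=\int_0^te^{\eps sA}U\dd s$. Let
\begin{equation}\label{dj}
d_j(t)=\int_0^te^{2\eps a_js}\dd s,\qquad\text{so that}\qquad c\,t_*e^{2\eps a_j^+t}\le d_j(t)\le C\,t_*e^{2\eps a_j^+t}.
\end{equation}
The fundamental solution of $\partial_t-\nu\Delta+b\cdot\nabla$ is
\[
p^\nu_t(x,y)=\prod_{j=1}^3\bigl(4\pi\nu d_j(t)\bigr)^{-1/2}\exp\Bigl(-\frac{(x_j-\xi_j(t,y))^2}{4\nu d_j(t)}\Bigr).
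\]
We write $\tilde p_t$ for the kernel with $\nu=2$. The semigroups with $\nu=1$ and $\nu=2$ are $P_t$ and $\tilde P_t$, and $\gamma_t$ is the ordinary heat kernel. The vorticity will be measured by
\begin{equation}\label{H}
H(x)=\int_1^\infty h(t)\,\tilde p_t(x,0)\dd t,\qquad h(t)=t^{-1/2}e^{(1-\mu/2)\eps t},
\end{equation}
that is, in the Banach space $X$ of vector fields on $\R^3$ with finite norm $\norm{\omega}_X=\norm{\omega/H}_\infty$. Both $H$ and $X$ depend on $(U,\eps)$. The Biot--Savart operator
\[
\cB\omega(x)=\frac1{4\pi}\int_{\R^3}\omega(y)\times\frac{x-y}{|x-y|^3}\dd y
\]
satisfies $|\cB\omega|\le\norm{\omega}_XV$, where $V=|\cdot|^{-2}*H$.

The Fourier transform is $\hat f(k)=\int f(x)e^{-ik\cdot x}\dd x$, and $\PP$ is the Helmholtz projection, with symbol $\PP(k)=I-k\otimes k/|k|^2$. Finally,
\[
Q^\eps_t(k)=\sum_jd_j(t)k_j^2,\qquad \Lambda=\log\Bigl(2+\frac1{\lambda^2+\eps}\Bigr).
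\]

\section{Main Results}\label{sec:main}

Our first theorem places no restriction on the size of $U$.

\begin{thm}\label{thm:main}
For every $\lambda_1\ge1$ there are $\eps_0,C>0$ such that, whenever $|U|\le\lambda_1$ and $0<\eps\le\eps_0$, problem \eqref{NS} has a solution with
\[
|\curl u|\le CH,\qquad |u-b|\le CV .
\]
If $U$ is fixed and $\eps_n\to0$, a subsequence of these solutions converges in $C^1(\overline{\Omega_\rho})$, for every $\rho$, to a solution of \eqref{NS} with $\eps=0$ and finite Dirichlet integral.
\end{thm}

If $a_j<0$, then $\xi_j(t)$ and $d_j(t)$ are bounded by $C/\eps$, which gives $H(x)\le C_\eps e^{-c\eps x_j^2}$. The bound for $\curl u$ thus expresses that the incoming fluid is irrotational. For small data it singles out one solution.

\begin{thm}\label{thm:small}
There are $\lambda_0,\eps_0,\delta,C>0$ such that, for $|U|\le\lambda_0$ and $0<\eps\le\eps_0$, problem \eqref{NS} has exactly one solution with $|\curl u|\le\delta\Lambda^{-1}H$. It satisfies $|\curl u|\le C(|U|+\eps)H$.
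\end{thm}

The force on the body is $F=\int_{\partial\Omega}(\nabla u+\nabla u^\top-pI)n\dd S$, where $n$ points into $\Omega$. For a solenoidal affine field $\beta$, let $\mathcal F(\beta)$ be the force exerted by the Stokes flow that vanishes on $\partial\Omega$ and approaches $\beta$ at infinity. The resistance matrix $\sR$ is given by $\sR e=\mathcal F(e)$ for constant $e$. We further define the diagonal matrix
\begin{equation}\label{M}
\sM=\frac1{(2\pi)^3}\int_0^\infty\int_{\R^3}\PP(k)\Bigl(e^{-tA}e^{-Q^1_t(k)}-e^{-t|k|^2}I\Bigr)\dd k\dd t .
\end{equation}

\begin{thm}\label{thm:force}
The integral \eqref{M} converges. Let $U=\eps U_0$ with $U_0$ fixed, and put $F_0=\mathcal F(U_0+Ax)$. As $\eps\to0$, the solution from Theorem \ref{thm:small} satisfies
\[
F=\eps F_0-\eps^{3/2}\,\sR\sM F_0+O\bigl(\eps^2\log(1/\eps)\bigr).
\]
\end{thm}

For the unit ball we have $\sR=6\pi I$ and $F_0=6\pi U_0$. The expansion has no counterpart for a planar strain.

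\begin{prop}\label{prop:planar}
Let $A=\diag(1,0,-1)$, and let $\sM^T$ be given by \eqref{M} with the time integral restricted to $(0,T)$. Then
\[
\lim_{T\to\infty}\frac{\sM^T_{33}}{\log T}=\frac1{2(2\pi)^{3/2}} .
\]
Moreover, for invertible $A$ we have $\sM_{33}\to+\infty$ as $a_2\to0$.
\end{prop}

\begin{rem}
For large $U$, the number $\eps_0$ comes from a compactness argument and is not explicit. We do not decide whether \eqref{NS} is solvable for large $\eps$ or for a planar strain.
\end{rem}

\section{The linear problem in the whole space}\label{sec:R3}

We start with the majorants. For $T\ge1$, let $V_T$ be defined like $V$, with the integral in \eqref{H} taken over $(T,\infty)$.

\begin{lem}\label{lem:V}
\begin{enumerate}
\item[i.] We have $ce^{-C|x|^2}\le H(x)\le C$ and $V_T\le CT^{-1/2}$. As $|x|\to\infty$, the functions $H$ and $V$ tend to zero uniformly in $(U,\eps)$. They depend continuously on $(U,\eps)$, locally uniformly in $x$.
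\item[ii.] For $0<r\le1/\eps$ we have
$\norm{\gamma_r*V}_\infty\le C(1+r)^{-1/2}(1+\lambda^2r)^{-\theta/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $0\le r\le1/\eps$ and $t\ge1$. Since $|x|^{-2}$ is a multiple of $\int_0^\infty s^{-1/2}\gamma_s(x)\dd s$, the function $\Gamma=\gamma_r*|\cdot|^{-2}*\tilde p_t(\cdot,0)$ is given by
\[
\Gamma(z)=C\int_0^\infty s^{-1/2}\prod_jD_j^{-1/2}\exp\Bigl(-\frac{(z_j-\xi_j(t))^2}{4D_j}\Bigr)\dd s,\qquad D_j=r+s+2d_j(t).
\]
Put $\varrho=r+t_*$. By \eqref{dj} and $r\le1/\eps$, the number $D_j$ is comparable to $s+\varrho e^{2\eps a_j^+t}$. For $j=1,2$ we use
$D_j^{-1/2}\le C(s+\varrho)^{-\theta}(\varrho e^{2\eps a_j^+t})^{\theta-1/2}$.
With \eqref{eig} this yields
\begin{equation}\label{DDD}
(D_1D_2D_3)^{-1/2}\le C(s+\varrho)^{-1/2-2\theta}\varrho^{-1+2\theta}e^{-(1-2\theta)\eps t},
\end{equation}
and hence
\begin{equation}\label{sint}
\int_0^\infty s^{-1/2}(D_1D_2D_3)^{-1/2}\dd s\le C\varrho^{-1}e^{-(1-2\theta)\eps t}.
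\end{equation}
By \eqref{star} we conclude $h(t)\Gamma\le Ct^{-1/2}(r+t)^{-1}$. Integration in $t$ gives $V_T\le CT^{-1/2}$ and $\gamma_r*V\le C(1+r)^{-1/2}$. Similarly, $h(t)\tilde p_t\le Ct^{-2}$. For $1\le t\le T$ the kernels $\tilde p_t(\cdot,0)$ lie between two fixed Gaussians and are continuous in $(U,\eps)$. This proves i.

To gain the second factor in ii., let $\lambda>0$ and choose $j$ with $|U_j|\ge\lambda/2$. Then $\xi_j$ is monotone and $|\xi_j'(t)|\ge\frac\lambda2e^{-\eps t}$. If $t_z\in[0,\infty]$ minimizes $|z_j-\xi_j|$, it follows that
\[
|z_j-\xi_j(t)|\ge c\lambda e^{-\eps t}\,|t-t_z|_* .
\]
Since $e^{-w^2}\le|w|^{-\theta}$ and $D_j\le C(s+\varrho)e^{2\eps t}$, the $j$-th exponential in $\Gamma$ is at most
$C\lambda^{-\theta}(s+\varrho)^{\theta/2}e^{2\theta\eps t}|t-t_z|_*^{-\theta}$.
Together with \eqref{DDD} and \eqref{star} we obtain
\begin{align*}
h(t)\Gamma(z)&\le C\lambda^{-\theta}t^{-1/2}\varrho^{-1+\theta/2}\bigl(|t-t_z|^{-\theta}+\eps^\theta\bigr)e^{-\mu\eps t/4}\\
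&\le C\lambda^{-\theta}t^{-1/2}(r+t)^{-1+\theta/2}\bigl(|t-t_z|^{-\theta}+t^{-\theta}\bigr).
\end{align*}
After the substitution $t=rt'$, we see that the integral over $t>0$ is at most $Cr^{-1/2}(\lambda^2r)^{-\theta/2}$, uniformly in $t_z$. This proves ii.
\end{proof}

In particular, $\cB$ maps $X$ into the space $C_0$ of continuous fields that vanish at infinity, and $\curl\cB\omega=\omega$ if $\Div\omega=0$. Liouville's theorem for harmonic functions then shows
\begin{equation}\label{Liou}
v\in L^2+C_0,\quad\Div v=0,\quad\curl v\in X\qquad\Longrightarrow\qquad v=\cB\curl v .
\end{equation}

The semigroup generated by $-L$ is $\cS_t=e^{-\eps tA}P_t$. We have $|\partial_{x_i}p^1_t|\le Cd_i^{-1/2}p_t^{3/2}$, where the superscripts are the values of $\nu$. In the curl, the $j$-th component is differentiated only in directions $i\ne j$. Therefore \eqref{eig}--\eqref{dj} imply
\begin{equation}\label{curlS}
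|\curl\cS_tg|\le C\kappa(t)\tilde P_t|g|,\qquad\kappa(t)=t^{-1/2}e^{(1-3\mu/4)\eps t}.
\end{equation}
Accordingly, we set $\cJ f=\int_0^\infty\kappa(t)\tilde P_tf\dd t$. We let $Y$ be the space of all $g\in L^\infty(\R^3)$ for which
\[
\norm{g}_Y=\norm{g}_{L^\infty(B_3)}+\norm{(\cJ|g|)/H}_\infty
\]
is finite. The next lemma is the key estimate.

\begin{lem}\label{lem:3G}
There is $c_0\in(0,1]$ such that every bounded $W\ge0$ satisfies
\[
\cJ(WH)\le CN(W)H,\qquad N(W)=\int_0^\infty s^{-1/2}e^{-\mu\eps s/4}\norm{\gamma_{c_0s_*}*W}_\infty\dd s .
\]
Moreover, $N(V)\le C\Lambda$. For each $\lambda_0>0$ we have $N(V1_{\{|x|>\rho\}})\to0$ as $\rho\to\infty$, uniformly in $\lambda_0\le\lambda\le\lambda_1$ and $0\le\eps\le1$.
\end{lem}

\begin{proof}
We have $\tilde p_s(x,y)\tilde p_t(y,0)=\tilde p_{s+t}(x,0)\,G(y)$, where $G$ is a Gaussian probability density with diagonal covariance. Its variances $2\tau_j$ are given by
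\[
\frac1{\tau_j}=\frac{e^{2\eps a_js}}{2d_j(s)}+\frac1{2d_j(t)} .
\]
By \eqref{dj} we have $\tau_j\ge c_0m_*$, where $m=\min\{s,t\}$. Hence $G$ is the convolution of $\gamma_{c_0m_*}$ with a probability measure, and $\int WG\le\norm{\gamma_{c_0m_*}*W}_\infty$. Furthermore,
\[
\frac{\kappa(s)h(t)}{h(s+t)}=\Bigl(\frac{s+t}{st}\Bigr)^{1/2}e^{-\mu\eps s/4}\le\sqrt2\,m^{-1/2}e^{-\mu\eps m/4}.
\]
Integrating first along the lines $s+t=T\ge1$, we arrive at $\cJ(WH)\le2\sqrt2\,N(W)H$.

By Lemma \ref{lem:V} and \eqref{star}, the integrand of $N(V)$ is at most
\[
Cs^{-1/2}(1+s)^{-1/2}(1+\lambda^2s)^{-\theta/2}e^{-\mu\eps s/8},
\]
and the integral of this function is at most $C\Lambda$. For $\lambda\ge\lambda_0$ it has an integrable bound that is independent of $(U,\eps)$. The integrand of $N(V1_{\{|x|>\rho\}})$ is also bounded by $s^{-1/2}\sup_{|x|>\rho}V$, so the last claim follows by dominated convergence.
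\end{proof}

Thus $|g|\le WH$ implies
\begin{equation}\label{Ybound}
\norm{g}_Y\le C\bigl(\norm{W}_{L^\infty(B_3)}+N(W)\bigr).
\end{equation}
Taking for $W$ a multiple of $1_{B_\rho}$, we see that $\norm{g}_Y\le C_\rho\norm{g}_\infty$ if $g$ is supported in $\overline{B_\rho}$.

We now solve the system
\begin{equation}\label{lin}
Lv+\nabla q=f,\qquad\Div v=0\qquad\text{in }\R^3 .
\end{equation}
For $g\in Y$, and for $\sigma\in H^{-1}(\R^3)$ with compact support, we put
\[
\cG g=\cB\int_0^\infty\curl\cS_tg\dd t,\qquad
\cG\sigma=\PP\int_0^T\cS_t\sigma\dd t+\cB\int_T^\infty\curl\cS_t\sigma\dd t .
\]
Since $\PP=\cB\curl$ on rapidly decaying fields, the second expression does not depend on $T>0$, and the two definitions are consistent. We write $\cG_{U,\eps}$ when the parameters matter.

\begin{lem}\label{lem:G}
The fields $\cG g$ and $\cG\sigma$ solve \eqref{lin} with $f=g$ and $f=\sigma$, respectively.
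\begin{enumerate}
\item[i.] $\norm{\curl\cG g}_X+\norm{\cG g}_{H^1(B_3)}\le C\norm{g}_Y$.
\item[ii.] If $\sigma$ is supported in $\overline{B_\rho}$, $\rho\ge1$, then
\[
\norm{\cG\sigma}_{H^1(B_{4\rho})}+\sup_{|x|\ge2\rho}\frac{|\curl\cG\sigma|}{H}\le C_\rho\norm{\sigma}_{H^{-1}} .
\]
\item[iii.] If $\rho=1$, then $\norm{\cG_{U,\eps}\sigma-\cG_{U,0}\sigma}_{H^1(B_2)}\le o(1)\norm{\sigma}_{H^{-1}}$ as $\eps\to0$, uniformly in $U$ and $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement i.\ follows from \eqref{curlS}, the boundedness of $H$ and $V$, and the interior estimate for the system formed by $\Div$ and $\curl$.

For the remaining statements let $\norm{\sigma}_{H^{-1}}=1$, and allow all constants to depend on $\rho$. We have $|\langle\sigma,\varphi\rangle|\le C\norm{\varphi}_{C^1(B_{3\rho/2})}$. A derivative of the kernel with respect to $y$ costs a factor $Ct_*^{-1/2}$, so that
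\[
|\curl\cS_t\sigma(x)|\le C(1+t^{-1/2})\,\kappa(t)\sup_{|y|\le3\rho/2}p^{3/2}_t(x,y).
\]
Let $t_1>0$ be small. For $t\le t_1$ and $|x|\ge2\rho$ we have $|x-\xi(t,y)|\ge|x|/8$. The right-hand side is then at most $Ce^{-c|x|^2/t_1}$, and this is at most $CH(x)$ if $t_1$ is small enough. For $t\ge t_1$ we use
\[
\xi(t+1)-\xi(t,y)=e^{\eps tA}(\xi(1)-y),
\]
whose $j$-th component is bounded by $Cd_j(t)^{1/2}$. Since also $d_j(t)\le d_j(t+1)\le Cd_j(t)$, we get $p_t^{3/2}(x,y)\le C\tilde p_{t+1}(x,0)$. Hence
\begin{equation}\label{late}
|\curl\cS_t\sigma(x)|\le Ch(t+1)\tilde p_{t+1}(x,0)\qquad(t\ge t_1,\ x\in\R^3).
\end{equation}
This gives the pointwise bound in ii. It also shows that, for $T\ge1$, the second term in $\cG\sigma$ is bounded by $CV_{T+1}\le CT^{-1/2}$. The first term is bounded in $L^2$, since $\norm{\cS_t\sigma}_2\le C_Tt^{-1/2}$ for $t\le T$.

Because $A$ is symmetric and trace free, we have
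\[
Lv=-\Delta v+\nabla(b\cdot v)-b\times\curl v,\qquad\curl Lv=\tilde L\curl v,\qquad\tilde L=-\Delta+b\cdot\nabla-\eps A .
\]
Hence $\tilde L\int_0^T\curl\cS_tf\dd t=\curl f-\curl\cS_Tf$ for $f=g$ and $f=\sigma$. The last term is integrable over $T>1$ with values in $L^1_{\rm loc}$, so it tends to zero along a sequence. Thus $\curl(L\cG f-f)=0$, which is \eqref{lin}.

Next recall that a solution of the Stokes system with right-hand side $f$ in $B_{2R}$ satisfies
\begin{equation}\label{interior}
\norm{w}_{H^1(B_R)}\le C_R\bigl(\norm{f}_{H^{-1}(B_{2R})}+\norm{w}_{L^2(B_{2R})}\bigr).
\end{equation}
Moving the lower-order terms of $L$ to the right-hand side, we obtain the $H^1$ bound in ii.

For iii., let $w=\cG_{U,\eps}\sigma-\cG_{U,0}\sigma$. The times $t\le1/T$ and $t\ge T$ contribute at most $CT^{-1/2}$ to $\norm{w}_{L^2(B_4)}$. For $1/T\le t\le T$, the kernel of $\cS_t$ and its $y$-gradient converge in $L^2(\mathrm dx)$ as $\eps\to0$, uniformly in $t$, $U$ and $|y|\le2$. Hence $\norm{w}_{L^2(B_4)}=o(1)$. The field $w$ solves the Stokes system with right-hand side $-U\cdot\nabla w-\eps(Ax\cdot\nabla+A)\cG_{U,\eps}\sigma$, so \eqref{interior} gives iii.
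\end{proof}

\begin{lem}\label{lem:uniq}
If $z\in X$ satisfies $\Div z=0$ and $\tilde Lz=0$ in $\R^3$, then $z=0$.
\end{lem}

\begin{proof}
The field $z$ is smooth and bounded, so $z_j=e^{\eps a_jt}P_tz_j$ for all $t>0$. Moreover, $p^1_t\le C\tilde p_t$ and
\[
\tilde P_tH\le Ce^{-\eps t}\int_1^\infty s^{-1/2}(s+t)_*^{-3/2}e^{-\mu\eps s/2}\dd s\le Ct_*^{-1}e^{-\eps t}.
\]
Letting $t\to\infty$, we find $z_j=0$ if $\eps=0$ or $a_j<1$. Only $z_1$ can remain. Then $\partial_1z_1=\Div z=0$, and $z_1=0$ because $H$ vanishes at infinity.
\end{proof}

\section{The linear problem in an exterior domain}\label{sec:ext}

For $g\in Y$ and $\tau\in[0,1]$ we consider
\begin{equation}\label{linext}
Lv+\nabla q=g,\quad\Div v=0\quad\text{in }\Omega,\qquad v=-\tau b\quad\text{in }K,\qquad v(x)\to0\quad\text{as }|x|\to\infty .
\end{equation}
Solutions are understood to be continuous and to belong to $W^{2,4}(\Omega_\rho)$ for all $\rho$.

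Let $Z$ be the Hilbert space of solenoidal $H^1$ fields on the interior of $K$. Since $\Omega_2$ is connected, Bogovski\u\i's operator provides a bounded linear extension $\psi\mapsto\tilde\psi$ from $Z$ to solenoidal fields in $H^1_0(B_2)$. Each $\psi\in Z$ defines a distribution $\sigma_\psi$ supported in $K$ by
\[
\langle\sigma_\psi,\varphi\rangle=(\psi,\varphi)_{H^1(K)},
\]
and $\norm{\sigma_\psi}_{H^{-1}}\le\norm{\psi}_Z$.

\begin{lem}\label{lem:ext}
There is $\eps_1>0$ with the following property. For $0\le\eps\le\eps_1$, problem \eqref{linext} has exactly one solution $v$ with $\curl v\in X$. It has the form $v=\cG\sigma_\psi+\cG g$, and
\begin{equation}\label{extest}
\norm{\psi}_Z+\norm{\curl v}_X\le C\bigl(\norm{g}_Y+\tau(\lambda+\eps)\bigr).
\end{equation}
For $\tau=0$, the operator $\cR\colon g\mapsto\curl v$ is compact from $L^\infty(B_\rho)$ to $X$ for every $\rho\ge1$.
\end{lem}

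\begin{proof}
Define $\Sigma_{U,\eps}\colon Z\to Z$ by $\Sigma_{U,\eps}\psi=(\cG_{U,\eps}\sigma_\psi)|_K$. For $\eps=0$, the field $w=\cG\sigma_\psi$ has the Fourier transform $\PP(k)\hat\sigma_\psi/(|k|^2+iU\cdot k)$. Hence
\[
(\Sigma_{U,0}\psi,\psi)_Z=\langle\sigma_\psi,w\rangle=\norm{\nabla w}_2^2,\qquad
\norm{\psi}_Z^2=\langle Lw,\tilde\psi\rangle\le C\norm{\nabla w}_2\norm{\psi}_Z .
\]
So $\Sigma_{U,0}$ is coercive, uniformly in $U$. By Lemma \ref{lem:G} iii., the operator $\Sigma_{U,\eps}$ is invertible for $\eps\le\eps_1$, with uniformly bounded inverse.

Let $\psi=-\Sigma_{U,\eps}^{-1}\bigl((\tau b+\cG g)|_K\bigr)$. Then $v=\cG\sigma_\psi+\cG g$ satisfies the equations in $\Omega$ and equals $-\tau b$ in $K$. By Lemma \ref{lem:G}, the right-hand side of \eqref{extest} bounds $\norm{\psi}_Z$ and $\norm{v}_{H^1(B_3)}$, as well as $|\curl v|/H$ outside $B_2$. We apply the local Stokes estimates up to the boundary \cite[Chapter IV]{Galdi}, first in $L^2$ and then in $L^4$. They give the same bound for $v$ in $W^{2,4}(\Omega_2)\subset C^1(\overline{\Omega_2})$. Since $\curl v=0$ in $K$, estimate \eqref{extest} follows. By \eqref{Liou} we have $v=\cB\curl v\in C_0$.

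Conversely, let $v$ be any solution with $\curl v\in X$. Consider the functional $Lv-g$ on solenoidal $H^1$ fields with compact support. It vanishes on the fields that are zero in $K$. By the Riesz representation theorem in $Z$, it therefore coincides with some $\sigma_\psi$. Lemma \ref{lem:uniq} applies to $z=\curl(v-\cG\sigma_\psi-\cG g)$, which is smooth by ellipticity. With \eqref{Liou} we get $v=\cG\sigma_\psi+\cG g$, and $\psi$ is determined by the values of $v$ in $K$.

Finally, let $\tau=0$ and let $g_n$ tend to zero weakly-$*$ in $L^\infty(B_\rho)$. Then $g_n\to0$ in $H^{-1}$. By Lemma \ref{lem:G} ii., we have $\psi_n\to0$ in $Z$, $v_n\to0$ in $H^1(B_{4\rho})$, and $|\curl v_n|/H\to0$ uniformly outside $B_{2\rho}$. As $(v_n)$ is bounded in $W^{2,4}(\Omega_{2\rho})$, it also tends to zero in $C^1(\overline{\Omega_{2\rho}})$. Hence $\cR g_n\to0$ in $X$.
\end{proof}

\section{The nonlinear problem}\label{sec:nl}

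Let $\eps\le\eps_1$, and let $\omega_b$ be the curl of the solution to \eqref{linext} with $g=0$ and $\tau=1$. We define
\[
\cT\colon X\to X,\qquad\cT\omega=\omega_b+\cR(\cB\omega\times\omega).
\]
By Lemma \ref{lem:3G}, \eqref{Ybound} and \eqref{extest}, this map is well defined and continuous unless $\lambda=\eps=0$, and
\begin{equation}\label{bil}
\norm{\omega_b}_X\le C(\lambda+\eps),\qquad\norm{\cR(\cB\omega\times\omega')}_X\le C\Lambda\norm{\omega}_X\norm{\omega'}_X .
\end{equation}
By Lemma \ref{lem:ext} and \eqref{Liou}, the equation $\omega=\tau\cT\omega$ holds if and only if $\omega=\curl v\in X$, where $v\in C_0$ solves
\begin{equation}\label{hom}
Lv+\nabla q=\tau\,v\times\curl v,\quad\Div v=0\quad\text{in }\Omega,\qquad v=-\tau b\quad\text{in }K .
\end{equation}
For $\tau=1$ this means that $u=b+v$ and $p=q-\frac12|b|^2-\frac12|v|^2$ solve \eqref{NS}.

\begin{proof}[Proof of Theorem \ref{thm:small}]
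Take $\lambda_1=1$. Note that $(\lambda+\eps)\Lambda\to0$ as $(\lambda,\eps)\to0$. By \eqref{bil}, if first $\delta$ and then $\lambda_0,\eps_0$ are chosen small, $\cT$ is a contraction of the ball of radius $\delta/\Lambda$ in $X$. Its fixed point has norm at most $2\norm{\omega_b}_X$.
\end{proof}

From now on let $\lambda_0\le\lambda\le\lambda_1$, and let constants also depend on $\lambda_0$. For $\eps=0$ we use three classical facts, all of which can be found in \cite[Chapters VII and X]{Galdi}.
\begin{enumerate}
\item[(a)] (Hopf) There is a linear map $U\mapsto a_U\in C_0^\infty(\R^3)$ with $\Div a_U=0$ and $a_U=-U$ in $K$, such that
$|\int(w\cdot\nabla a_U)\cdot w|\le\frac12\norm{\nabla w}_2^2$
for $|U|\le\lambda_1$ and all solenoidal $w\in L^6$ with $\nabla w\in L^2$ that vanish in $K$.
\item[(b)] (Babenko \cite{Babenko}) Let $U\ne0$, and let $u$ solve the steady Navier--Stokes equations in $\Omega$ with constant boundary values, $\nabla u\in L^2$ and $u-U\in L^6$. Then $u-U\in L^s$ for all $s>2$, and the energy equality holds. That is, the equation may be tested with $u-U-a$, where $a\in C_0^\infty(\R^3)$ is any solenoidal field with the boundary values of $u-U$.
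\item[(c)] The Oseen fundamental tensor $E_U$ satisfies $\norm{E_U*g}_{5/2}\le C\norm{g}_{10/9}$. Moreover, $E_U$ and $\nabla E_U$ are bounded in $L^{5/2}(\R^3\setminus B_1)$, uniformly in $\lambda_0\le\lambda\le\lambda_1$.
\end{enumerate}

\begin{lem}\label{lem:apriori}
There is $M_0\ge1$ such that $\norm{\omega}_X\le M_0$ whenever $\eps=0$, $\lambda_0\le\lambda\le\lambda_1$, $\tau\in[0,1]$ and $\omega=\tau\cT\omega$.
\end{lem}

\begin{proof}
Consider a sequence of such solutions $\omega_n=\curl v_n$, with parameters $U_n\to U$ and $0<\tau_n\to\tau$. It suffices to show that $\norm{\omega_n}_X$ is bounded along a subsequence. For $\eps=0$ we have $\norm{H}_2\le C\int_1^\infty t^{-5/4}\dd t$, so $\nabla v_n\in L^2$ and $v_n\in L^6$. Thus (b) applies to $U_n+\tau_nv_n$. With $a=a_{U_n}$ and $w_n=v_n-\tau_na$, the energy equality reads
\begin{equation}\label{energy}
\norm{\nabla w_n}_2^2=-\tau_n\int\nabla a:\nabla w_n-\int\bigl(\tau_nU_n\cdot\nabla a+\tau_n^2\,w_n\cdot\nabla a+\tau_n^3\,a\cdot\nabla a\bigr)\cdot w_n .
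\end{equation}
By (a) we get $\norm{\nabla w_n}_2\le C\tau_n$. Local regularity then bounds $v_n$ in $C^1(\overline\Omega)$.

We claim that a subsequence of $(\nabla v_n)$ converges strongly in $L^2$. This is clear if $\tau=0$. If $\tau>0$, a weak limit $v$ solves \eqref{hom}, and by (b) it satisfies \eqref{energy} as well. The right-hand side of \eqref{energy} converges, because the fields $a_{U_n}$ converge and are supported in a fixed ball. So the norms converge, which proves the claim. Together with Sobolev's inequality and the $C^1$ bound, it yields
\begin{equation}\label{tail}
\sup_n\Bigl(\norm{\omega_n}_{L^2(|x|>\rho)}+\norm{v_n}_{L^\infty(|x|>\rho)}\Bigr)\to0\qquad\text{as }\rho\to\infty .
\end{equation}

Let $g_n=\tau_nv_n\times\omega_n$. By (b) we have $v_n\in L^{5/2}$, so that $g_n\in L^{10/9}$. For $\eps=0$ the operator $\cG$ is convolution with the Oseen tensor, and Lemma \ref{lem:ext} gives $v_n=E_{U_n}*(\sigma_{\psi_n}+g_n)$. Here
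$\norm{\psi_n}_Z^2=\langle Lv_n-g_n,\tilde\psi_n\rangle\le C\norm{\psi_n}_Z$.
From (c), Lemma \ref{lem:G} ii.\ and H\"older's inequality we infer
\[
\norm{v_n}_{5/2}\le C_\rho+C\norm{\omega_n}_{L^2(|x|>\rho)}\norm{v_n}_{5/2}.
\]
By \eqref{tail}, the sequence $(v_n)$ is bounded in $L^{5/2}$.

Now put $W_n=|v_n|1_{\{|x|>\rho\}}$ with $\rho\ge3$. Then $\norm{\gamma_s*W_n}_\infty\le\min\{\norm{W_n}_\infty,Cs^{-3/5}\}$. Since $\frac12+\frac35>1$, it follows from \eqref{tail} that $\sup_nN(W_n)\to0$ as $\rho\to\infty$. We split $g_n$ at $|x|=\rho$ and use \eqref{Ybound} and \eqref{extest} to obtain
\[
\norm{\omega_n}_X\le C_\rho+CN(W_n)\norm{\omega_n}_X .
\]
For large $\rho$ the last term can be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\lambda\le\lambda_0$, existence follows from Theorem \ref{thm:small}. Let $\lambda_0\le\lambda\le\lambda_1$ and $\eps\le\eps_1$. By Lemma \ref{lem:3G}, \eqref{Ybound} and \eqref{extest}, there are a constant $C_0$ and a function $\eta(\rho)$, both independent of $(U,\eps)$, such that $\eta(\rho)\to0$ as $\rho\to\infty$, $\norm{\omega_b}_X\le C_0$, and
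\begin{equation}\label{split}
\norm{\cR g}_X\le C_0,\qquad\norm{\cR(g1_{\{|x|>\rho\}})}_X\le\eta(\rho)\qquad\text{whenever }|g|\le VH .
\end{equation}
Recall that $|\cB\omega\times\omega|\le\norm{\omega}_X^2VH$. By \eqref{split} and Lemma \ref{lem:ext}, the map $\cT$ is a limit of compact maps, uniformly on bounded sets. Hence $\cT$ is compact.

Put $M_1=C_0(3+2M_0^2)$, and fix $\rho$ with $M_1^2\eta(\rho)\le C_0$. We claim that, for small $\eps$, the equation $\omega=\tau\cT\omega$ has no solution with $\tau\in[0,1]$ and $\norm{\omega}_X=M_1$. The Leray--Schauder theorem then provides a fixed point of $\cT$ with $\norm{\omega}_X\le M_1$, which is the desired solution.

Suppose that there are such solutions $\omega_n=\curl v_n$, with parameters $\eps_n\to0$, $U_n\to U$ and $\tau_n\to\tau$. Let $H_n,V_n$ be the corresponding majorants, and let $H,V$ be those for the parameters $(U,0)$. Since $|v_n|\le M_1V_n$ and $|\omega_n|\le M_1H_n$, the local Stokes estimates bound $v_n$ in $W^{2,4}(\Omega_R)$ for every $R$. A subsequence converges in each $C^1(\overline{\Omega_R})$ to a solution $v$ of \eqref{hom} with $\eps=0$. By Lemma \ref{lem:V} i., it satisfies $|v|\le M_1V$ and $|\curl v|\le M_1H$. Lemma \ref{lem:apriori} improves the last bound to $|\curl v|\le M_0H$, and thus
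\[
|v\times\curl v|\le M_0^2VH .
\]
On $\overline{B_\rho}$, the functions $V_nH_n$ converge uniformly to the positive function $VH$. For large $n$ we therefore have $|v_n\times\omega_n|\le2M_0^2V_nH_n$ in $B_\rho$. Now \eqref{split} gives
\[
M_1=\norm{\omega_n}_X\le C_0+2C_0M_0^2+M_1^2\eta(\rho)<M_1 ,
\]
a contradiction.

The same passage to the limit, with $\tau_n=1$ and any fixed $U$, proves the last statement of the theorem, because $H\in L^2$ for $\eps=0$.
\end{proof}

\section{The force on the body}\label{sec:force}

In this section $U=\eps U_0$, and constants may depend on $U_0$. We compare $\cG$ with the Stokes operator $\cG_{0,0}$.

\begin{lem}\label{lem:exp}
The integral \eqref{M} converges. If $\sigma\in H^{-1}$ is supported in $\overline{B_1}$ and $0<\eps\le\frac12$, then
\[
\norm{\cG\sigma-\cG_{0,0}\sigma-\sqrt\eps\,\sM\hat\sigma(0)}_{H^1(B_2)}\le C\eps\log(1/\eps)\norm{\sigma}_{H^{-1}} .
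\]
\end{lem}

\begin{proof}
Let $\norm{\sigma}_{H^{-1}}=1$. The field to be estimated solves the Stokes system with right-hand side $-(b\cdot\nabla+\eps A)\cG\sigma$, which is $O(\eps)$ in $L^2(B_4)$. By \eqref{interior} it suffices to bound it in $L^2(B_4)$. We use
\begin{equation}\label{Fourier}
\widehat{\cS_t\sigma}(k)=e^{-\eps tA}e^{-Q^\eps_t(k)-ik\cdot\xi(t)}\,\hat\sigma(e^{\eps tA}k).
\end{equation}
Since $\sigma$ has compact support, the functions $\hat\sigma/(1+|k|)$ and $\nabla\hat\sigma/(1+|k|)$ are bounded in $L^2\cap L^\infty$. Differentiating \eqref{Fourier} with respect to $\eps$, we find $\norm{\cS_t\sigma-\gamma_t*\sigma}_2\le C\eps$ for $t\le1$.

For $t\ge1$ and $x\in B_4$ we write $\PP\cS_t\sigma(x)=\int m^\eps\bigl(\hat\sigma(0)+\Theta^\eps\bigr)\dd k$, where
\[
m^\eps=(2\pi)^{-3}\PP(k)e^{-\eps tA}e^{-Q^\eps_t(k)},\qquad
\Theta^\eps=e^{ik\cdot(x-\xi(t))}\hat\sigma(e^{\eps tA}k)-\hat\sigma(0).
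\]
If $0<\eps t\le1$, then $|\xi(t)|\le C\eps t$, and
\begin{equation}\label{early}
|m^\eps-m^0|\le C\eps t\,e^{-ct|k|^2},\qquad|\Theta^0|+\frac{|\Theta^\eps-\Theta^0|}{\eps t}\le C|k|(1+|k|).
\end{equation}
Hence
\[
\int_1^{1/\eps}\!\!\int|m^\eps\Theta^\eps-m^0\Theta^0|\dd k\dd t\le C\int_1^{1/\eps}\frac{\eps}{t}\dd t=C\eps\log(1/\eps).
\]

Next let $\eps t\ge1$. Since $|\PP(k)z|=|k\times z|/|k|$, we deduce from \eqref{eig} and \eqref{dj} that
\[
|\PP(k)e^{-\eps tA}|\le C|k|^{-1}\bigl(\eps Q^\eps_t(k)\bigr)^{1/2}e^{(1-\mu)\eps t}.
\]
We write $|k|^{-1}$ as a multiple of $\int_0^\infty s^{-1/2}e^{-s|k|^2}\dd s$ and apply \eqref{sint} with $r=0$. This gives
\begin{equation}\label{mlate}
\int\bigl(1+Q^\eps_t(k)\bigr)|m^\eps|\dd k\le C\eps^{3/2}e^{-\mu\eps t/2}.
\end{equation}
In this range, $|k|$, $|e^{\eps tA}k|$ and $|k\cdot\xi(t)|$ are bounded by $C(\eps Q_t^\eps)^{1/2}$, so that $|\Theta^\eps|\le C\sqrt\eps\,(1+Q^\eps_t)$. Therefore the integral of $|m^\eps\Theta^\eps|$ over $k\in\R^3$ and $t\ge1/\eps$ is $O(\eps)$. The same holds for $|m^0\Theta^0|$, by \eqref{early}.

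The remaining term is $\int_1^\infty\!\int(m^\eps-m^0)\dd k\dd t\;\hat\sigma(0)$. By \eqref{early} and \eqref{mlate}, the integral over all $t>0$ converges, and the part $t\le1$ is $O(\eps)$. Since $Q^\eps_t(k)=Q^1_{\eps t}(k/\sqrt\eps)$, the integral over all $t>0$ equals $\sqrt\eps\,\sM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:force}]
Write $v=u-b=\cG\sigma+\cG g$, where $g=v\times\curl v$ and $\sigma=\sigma_\psi$. Theorem \ref{thm:small}, Lemma \ref{lem:3G} and \eqref{extest} give
\[
\norm{g}_Y\le C\eps^2\log(1/\eps),\qquad\norm{\psi}_Z\le C\eps .
\]
The distribution $-\Delta u+\Div(u\otimes u)-\sigma$ is a gradient in $\R^3$. Testing it with solenoidal fields that are constant near $K$, we obtain $F=-\hat\sigma(0)$. In the same way, $\mathcal F(\beta)=-\hat\sigma_\chi(0)$ with $\chi=-\Sigma_{0,0}^{-1}\beta$. This formula extends $\mathcal F$ to a bounded linear map on $Z$.

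Since $v=-b$ in $K$, Lemmas \ref{lem:G} and \ref{lem:exp} yield
\[
\Sigma_{0,0}\psi=-\bigl(b-\sqrt\eps\,\sM F\bigr)+O\bigl(\eps^2\log(1/\eps)\bigr)\qquad\text{in }Z .
\]
Consequently, $F=\eps F_0-\sqrt\eps\,\sR\sM F+O(\eps^2\log(1/\eps))$. Inserting this identity into its own right-hand side proves the theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:planar}]
Up to a term that is bounded uniformly in $T\ge1$ and $A$, the entry $\sM^T_{33}$ equals $\int_1^TJ(t)\dd t$, where
\[
J(t)=\frac{e^{-a_3t}}{(2\pi)^3}\int_{\R^3}\frac{k_1^2+k_2^2}{|k|^2}\,e^{-Q^1_t(k)}\dd k>0 .
\]
For $A=\diag(1,0,-1)$ we have $2d_1=e^{2t}-1$, $d_2=t$ and $2d_3=1-e^{-2t}$. We substitute $k=(e^{-t}z_1,t^{-1/2}z_2,t^{-1/2}z_3)$. The new integrand is bounded by $(z_1^2+z_2^2)|z|^{-2}e^{-c(z_1^2+z_2^2)}$, so dominated convergence gives
\[
\lim_{t\to\infty}tJ(t)=\frac1{(2\pi)^3}\int_{\R^3}\frac{z_2^2}{z_2^2+z_3^2}\,e^{-z_1^2/2-z_2^2}\dd z=\frac1{2(2\pi)^{3/2}} .
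\]
This proves the first claim. Since $J$ is continuous in $A$, the second follows from Fatou's lemma.
\end{proof}

\begin{rem}\label{rem:dirichlet}
Let $U=0$ and, after scaling, $\eps=1$. Take $\varphi\in C_0^\infty(\R^3)$ with $\hat\varphi\ge0$ and $\hat\varphi(0)>0$. By \eqref{Fourier}, the vorticity $\omega$ of $\cG(\varphi e_3)$ satisfies
\[
\hat\omega_1(k)=ik_2\int_0^\infty e^{-a_3t}e^{-Q^1_t(k)}\hat\varphi(e^{tA}k)\dd t\qquad(k_1\neq0).
\]
For small $\delta>0$ and $n\in\mathbb N$, consider the disjoint sets on which
\[
e^{-a_1}\delta<|k_1|e^{a_1n}\le\delta,\qquad\delta/2\le|k_2|e^{a_2^+n}\le\delta,\qquad|k_3|\le\delta .
\]
By \eqref{eig}, the $n$-th set has measure at least $c_\delta e^{-n}$. The times $t\in[n,n+1]$ alone give $|\hat\omega_1|\ge c_\delta e^{(1-\mu)n}$ on it. Since $\mu\le\frac12$, we conclude that $\omega\notin L^2(\R^3)$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Babenko} K.~I. Babenko, On stationary solutions of the problem of flow past a body of a viscous incompressible fluid, Math. USSR-Sb. 20 (1973), 1--25.
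\bibitem{BB} P. Bagchi and S. Balachandar, Steady planar straining flow past a rigid sphere at moderate Reynolds number, J. Fluid Mech. 466 (2002), 365--407.
\bibitem{CGH} M. Campiti, G.~P. Galdi and M. Hieber, Global existence of strong solutions for 2-dimensional Navier--Stokes equations on exterior domains with growing data at infinity, Commun. Pure Appl. Anal. 13 (2014), 1613--1627.
\bibitem{CMM} F. Candelier, B. Mehlig and J. Magnaudet, Time-dependent lift and drag on a rigid body in a viscous steady linear flow, J. Fluid Mech. 864 (2019), 554--595.
\bibitem{Clark} D.~C. Clark, The vorticity at infinity for solutions of the stationary Navier--Stokes equations in exterior domains, Indiana Univ. Math. J. 20 (1971), 633--654.
\bibitem{Drew} D.~A. Drew, The force on a small sphere in slow viscous flow, J. Fluid Mech. 88 (1978), 393--400.
\bibitem{Eiter} T. Eiter, On the Stokes-type resolvent problem associated with time-periodic flow around a rotating obstacle, J. Math. Fluid Mech. 24 (2022).
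\bibitem{EG} T. Eiter and G.~P. Galdi, Spatial decay of the vorticity field of time-periodic viscous flow past a body, Arch. Ration. Mech. Anal. 242 (2021), 149--178.
\bibitem{Finn} R. Finn, On the exterior stationary problem for the Navier--Stokes equations, and associated perturbation problems, Arch. Ration. Mech. Anal. 19 (1965), 363--406.
\bibitem{Galdi} G.~P. Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems, 2nd ed., Springer, 2011.
\bibitem{GK} G.~P. Galdi and M. Kyed, A simple proof of $L^q$-estimates for the steady-state Oseen and Stokes equations in a rotating frame. Part I, Proc. Amer. Math. Soc. 141 (2013), 573--583.
\bibitem{GW} Th. Gallay and C.~E. Wayne, Three-dimensional stability of Burgers vortices: the low Reynolds number case, Phys. D 213 (2006), 164--180.
\bibitem{HS} M. Hieber and O. Sawada, The Navier--Stokes equations in $\R^n$ with linearly growing initial data, Arch. Ration. Mech. Anal. 175 (2005), 269--285.
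\bibitem{Leray} J. Leray, \'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique, J. Math. Pures Appl. 12 (1933), 1--82.
\bibitem{MRF} J. Magnaudet, M. Rivero and J. Fabre, Accelerated flows past a rigid sphere or a spherical bubble. Part 1. Steady straining flow, J. Fluid Mech. 284 (1995), 97--135.
\bibitem{MB} P. Mazur and D. Bedeaux, A generalization of Fax\'en's theorem to nonsteady motion of a sphere through an incompressible fluid in arbitrary flow, Physica 76 (1974), 235--246.
\bibitem{Saffman} P.~G. Saffman, The lift on a small sphere in a slow shear flow, J. Fluid Mech. 22 (1965), 385--400.
\bibitem{Zhang} Q.~S. Zhang, Gaussian bounds for the fundamental solutions of $\nabla(A\nabla u)+B\nabla u-u_t=0$, Manuscripta Math. 93 (1997), 381--390.
\end{thebibliography}

\end{document}
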